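\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Js}{\mathcal J}
\newcommand{\As}{\mathcal A}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\divt}{\operatorname{div}_\tau}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Control of an underwater vehicle by a single input]
{Global control of an underwater vehicle in a potential flow by a single scalar input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
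We consider a rigid body moving in a three-dimensional inviscid potential flow and actuated by the flux of fluid through its boundary. Lecaros and Rosier proved the local controllability of its position and velocity under symmetry and rank conditions, with examples using six, four or three inputs. We show that one scalar input gives global exact controllability in arbitrarily short time. This holds for every smooth body which is not a solid of revolution, and for every distribution of mass. The spatial profile of the flux is chosen once and for all, can be supported near finitely many points, and can be perturbed. The condition on the shape cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A vehicle driven by tunnel thrusters moves by drawing in and expelling water through fixed openings in its hull. It is natural to ask how many independent inputs are needed to control its position, attitude and velocity.

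For a planar boat in a perfect fluid, Glass and Rosier \cite{GR} obtained local controllability with two inputs. The three-dimensional problem was studied by Lecaros and Rosier. Their main theorem \cite[Theorem 3.10]{LR1} (Theorem 3.11 in the arXiv version) gives local controllability near rest, provided that the hull and one of the controls have two planes of symmetry and that a rank condition holds along a reference trajectory. They applied it to an ellipsoid with six inputs, and also with four or three inputs under further nondegeneracy conditions. In \cite{LR2} they extended these results to flows with vorticity, and observed that a scaling removes the smallness of the velocities. To our knowledge, three is the smallest number of inputs obtained so far for this model. Global results are known for a different actuation: Glass, Kolumb\'an and Sueur \cite{GKS1,GKS2} control planar bodies other than disks from the wall of a container, without trying to minimize the number of inputs.

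We prove here that, in a potential flow, \emph{one} input suffices to drive the vehicle from \emph{any} state to \emph{any} other state in \emph{any} time. No symmetry or rank condition is assumed. We only require that the vehicle is not a solid of revolution.

The model is that of \cite{LR1}, written in a frame attached to the vehicle at its center of mass. The vehicle occupies the closure $\Ss$ of a bounded connected open set of class $C^\infty$, and the fluid fills $\Omega=\R^3\setminus\Ss$, which is assumed connected. Let $\nu$ be the unit normal pointing out of $\Omega$, $m_0>0$ the mass and $J_0>0$ the inertia matrix. The fluid velocity $v$, the pressure $p$, the linear and angular velocities $l,r$, and the position $(h,Q)\in\R^3\times SO(3)$ satisfy
\begin{align}
&\partial_tv+((v-l-r\times y)\cdot\nabla)v+r\times v+\nabla p=0,\quad \operatorname{div}v=0 &&\text{in }\Omega,\label{m1}\\
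&v\cdot\nu=(l+r\times y)\cdot\nu+\sum_{j=1}^m w_j(t)\chi_j(y) &&\text{on }\dO,\\
&m_0\dot l=\int_\dO p\,\nu-m_0\,r\times l,\qquad J_0\dot r=\int_\dO p\,y\times\nu-r\times J_0r,\label{m3}\\
&\dot h=Ql,\qquad \dot Q=QS(r),\label{m4}
\end{align}
where $S(r)y=r\times y$. Throughout, $v$ is a gradient and tends to $0$ at infinity. The $w_j$ are the inputs. The $\chi_j$ are \emph{profiles}, that is, real functions in $C^\infty(\dO)$ with zero mean. The state of the vehicle is $(h,Q,l,r)$. Our only hypothesis is
\begin{equation}\label{H}\tag{H}
\text{there is no line such that $\Ss$ is invariant under all rotations about it.}
\end{equation}

The main result, Theorem \ref{main}, provides under \eqref{H} one profile for which \eqref{m1}--\eqref{m4}, with $m=1$, is globally exactly controllable in every time $T>0$ by inputs in $C_0^\infty(0,T)$. The profile is part of the construction, whereas the theorem of \cite{LR1} tests given profiles. For given profiles, we show that the hypotheses of that theorem already imply global controllability (Proposition \ref{given}).

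With one input, the impulse of the system obeys an equation of the form $\dot\mu=E(\mu)+wA\mu+w^2q$. The thrust $w^2q$ cannot be reversed, in contrast with the classical problem of a rigid body controlled by one torque (see \cite{AS}). The difficulty is therefore to stop the vehicle once it moves. As in Coron's return method \cite{Coron}, we look for a trajectory from rest to rest. Ours consists of a pulse, a free flight during which the impulse seen from the vehicle is almost reversed (the tennis racket effect), and a second pulse, which now acts as a brake. Pulses acting through a quadratic term were used in \cite{GKS1}. Other borrowed ideas are credited where they occur.

Section 2 describes the coefficients $A$ and $q$ that a profile can produce. Section 3 constructs the return trajectory and proves the controllability results. Section 4 discusses solids of revolution and ellipsoids. The case of a completely isotropic inertia needs a separate argument, given in the Appendix.

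\section{Equations of the motion with a single input}

\subsection{Equation for the impulse}
Let $m=1$ and write $\chi,w$ for $\chi_1,w_1$. For $\xi=(l,r)\in\R^6$, set
\[
K_\xi(y)=l+r\times y,\qquad n=(\nu,y\times\nu),\qquad n_\xi=\xi\cdot n=K_\xi\cdot\nu .
\]
Each $n_\xi$ has zero mean. If $n_\xi\equiv0$ and $\xi\ne0$, the flow of $K_\xi$ preserves the compact set $\Ss$, so it consists of the rotations about a line. Hence \eqref{H} means that
\begin{equation}\label{inj}
n_\xi\equiv0\ \Longrightarrow\ \xi=0 .
\end{equation}
We use the bracket $[X,Y]=(X\cdot\nabla)Y-(Y\cdot\nabla)X$. Then $[K_\eta,K_\xi]=K_{[\eta,\xi]}$, where
\[
[\eta,\xi]=(r\times e+l\times\rho,\ r\times\rho)\qquad\text{for }\eta=(e,\rho),\ \xi=(l,r).
\]

Let $\phi_\xi$ and $\psi$ be the harmonic functions in $\Omega$ which vanish at infinity and satisfy $\partial_\nu\phi_\xi=n_\xi$ and $\partial_\nu\psi=\chi$. Since the data have zero mean, their derivatives of order $j\ge0$ are $O(|y|^{-2-j})$. Define $\Js,L\in\R^{6\times6}$ and $\kappa,W\in\R^6$ by
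\begin{gather*}
\eta\cdot\Js\xi=m_0\,e\cdot l+\rho\cdot J_0r+\int_\Omega\nabla\phi_\eta\cdot\nabla\phi_\xi,\\
\eta\cdot\kappa=\int_\dO\chi\,\phi_\eta,\qquad
\eta\cdot L\xi=\int_\dO\chi\,K_\eta\cdot\nabla\phi_\xi,\qquad
\eta\cdot W=\int_\dO\chi\,K_\eta\cdot\nabla\psi .
\end{gather*}
The matrix $\Js$ is symmetric and positive definite. We call $\mu=(P,\Pi)=\Js\xi+w\kappa$ the \emph{impulse}. Unlike in \cite{LR1}, it includes the contribution of the control. By \cite[Proposition 2.3]{LR1}, equations \eqref{m1}--\eqref{m3} reduce to $v=\nabla(\phi_\xi+w\psi)$ and
\[
\dot\mu=B(\mu,\xi)-wL\xi-w^2W,\qquad B(\mu,\xi):=(P\times r,\ \Pi\times r+P\times l).
\]
Note that $\eta\cdot B(\mu,\xi)=\mu\cdot[\eta,\xi]$. Regard $g=(h,Q)$ as an element of the group $G=SE(3)$, and put $g\cdot\xi=(Ql,QS(r))$. The system becomes
\begin{align}
\dot\mu&=X_w(\mu):=E(\mu)+wA\mu+w^2q,\label{red}\\
\dot g&=g\cdot\Js^{-1}(\mu-w\kappa),\label{pos}
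\end{align}
where
\[
E(\mu)=B(\mu,\Js^{-1}\mu),\qquad A\mu=-B(\mu,\Js^{-1}\kappa)-L\Js^{-1}\mu,\qquad q=L\Js^{-1}\kappa-W.
\]

The quadratic field $E$ does not depend on $\chi$. It preserves $|P|^2$, $P\cdot\Pi$ and the energy $\frac12\mu\cdot\Js^{-1}\mu$. In particular, solutions with bounded inputs are global. The system is invariant under left multiplication in $G$ and, for every real $\lambda\neq0$, under the scaling
\begin{equation}\label{scal}
(g,\mu,w)(t)\longmapsto\big(g(\lambda t),\lambda\mu(\lambda t),\lambda w(\lambda t)\big).
\end{equation}
The matrix $A=A(\chi)$ is linear in $\chi$, and the \emph{thrust} $q=q(\chi)$ is quadratic. We denote by $\As$ the linear space of all the matrices $A(\chi)$.

\subsection{Freedom in the choice of the thrust}
The next result says that $q$ can be adjusted independently of $A$. It rests on the fact that the vectors $n(y)$ positively span $\R^6$. This fact is classical in the theory of grasping \cite{MSS}, and its planar version is used in \cite{GKS1}.

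\begin{proposition}\label{free}
Assume \eqref{H}. The map $\chi\mapsto(A(\chi),q(\chi))$ is continuous for the $L^2(\dO)$ norm. There is a finite set $Y\subset\dO$ such that, for every neighborhood $\Gamma$ of $Y$ in $\dO$, the profiles supported in $\Gamma$ have a dense image in $\As\times\R^6$.
\end{proposition}

\begin{proof}
The Neumann-to-Dirichlet map $\mathcal N:\chi\mapsto\psi|_\dO$ is a self-adjoint pseudodifferential operator of order $-1$ (see \cite[Chapter 7, \S11]{Taylor}). Let $X$ be the tangential part of $K_\eta$, viewed as a differential operator on $\dO$. Then
\[
\eta\cdot W=\int_\dO n_\eta\chi^2+\int_\dO\chi\,X\mathcal N\chi .
\]
The operator $X\mathcal N+(X\mathcal N)^*=[X,\mathcal N]-\mathcal N\circ(\divt X)$, where $\divt$ is the surface divergence, has order $-1$. So it is compact on $L^2$. Also, $\kappa$, $L$ and $A$ are integrals of $\chi$ against smooth functions. Hence
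\begin{equation}\label{weak}
A(\chi)\ \text{ and }\ q(\chi)+\int_\dO\chi^2n\quad\text{are sequentially weakly continuous on }L^2.
\end{equation}
This proves the first claim.

Write $A(\chi)=\int_\dO\chi\,\mathbf A$, with $\mathbf A$ a smooth matrix-valued function. A profile can approximate a difference of two Dirac masses, so $\As$ is spanned by the differences $\mathbf A(y)-\mathbf A(y')$. The convex cone generated by $n(\dO)$ is $\R^6$. Indeed, otherwise $n_\eta\ge0$ for some $\eta\ne0$, and $n_\eta$ would vanish since its mean is zero, contradicting \eqref{inj}. Choose $Y=\{y_1,\dots,y_d\}$ such that the $\mathbf A(y_i)-\mathbf A(y_j)$ span $\As$ and the $n(y_j)$ generate $\R^6$ as a convex cone.

Every element of $\As$ is then $A(\chi)$ for some profile $\chi$ supported in $\Gamma$. Let $\theta_{j,k}$ be a profile of unit $L^2$ norm supported within distance $1/k$ of $y_j$, and put $\chi^k=\chi+\sum_js_j\theta_{j,k}$ with $s_j\in\R$. Then $\chi^k\rightharpoonup\chi$, and \eqref{weak} gives
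\[
A(\chi^k)\to A(\chi),\qquad q(\chi^k)\to q(\chi)-\sum_js_j^2\,n(y_j).
\]
The last vector is arbitrary.
\end{proof}

\subsection{Nondegeneracy of the bilinear terms}
The space $\As$ cannot be computed for a general hull. We study it by means of the relative velocity $U_\xi=\nabla\phi_\xi-K_\xi$, which is divergence free and tangent to $\dO$.

\begin{lemma}\label{ann}
Let $\xi,\eta\in\R^6$ satisfy $\eta\cdot A\Js\xi=0$ for all $A\in\As$. Define $\zeta\in\R^6$ by
\begin{equation}\label{zeta}
\Js\zeta\cdot\theta=-\Js\xi\cdot[\eta,\theta]\qquad\forall\theta\in\R^6 .
\end{equation}
Then
\[
K_\eta\cdot\nabla\phi_\xi=\phi_\zeta\ \text{ in }\Omega,\qquad\quad \divt(n_\eta U_\xi)=n_{[\eta,\xi]-\zeta}\ \text{ on }\dO .
\]
\end{lemma}

\begin{proof}
Let $u=\phi_\zeta-K_\eta\cdot\nabla\phi_\xi$. For every profile $\chi$,
\[
0=\eta\cdot A\Js\xi=-\Js\xi\cdot[\eta,\Js^{-1}\kappa]-\eta\cdot L\xi=\zeta\cdot\kappa-\eta\cdot L\xi=\int_\dO\chi\,u .
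\]
So $u$ is constant on $\dO$. Moreover $u$ is harmonic, $u=O(|y|^{-2})$ and $\nabla u=O(|y|^{-3})$. Therefore $\int_\dO\partial_\nu u=0$ and $\int_\Omega|\nabla u|^2=\int_\dO u\,\partial_\nu u=0$. Thus $u=0$.

Since the Jacobian matrix of $K_\eta$ is skew, $[K_\eta,\nabla\phi_\xi]=\nabla(K_\eta\cdot\nabla\phi_\xi)=\nabla\phi_\zeta$. Hence $\nu\cdot[K_\eta,U_\xi]=n_\zeta-n_{[\eta,\xi]}$. On the other hand, both fields are divergence free and $U_\xi\cdot\nu=0$, so
\[
\nu\cdot[K_\eta,U_\xi]=\nu\cdot\operatorname{curl}(U_\xi\times K_\eta)=\divt\big((U_\xi\times K_\eta)\times\nu\big)=-\divt(n_\eta U_\xi).\qedhere
\]
\end{proof}

\begin{lemma}\label{transp}
Assume \eqref{H}. Let $\xi=(l,r)$ with $l\ne0$, put $f=\phi_\xi-l\cdot y$, and suppose that $(r\times y)\cdot\nabla f=0$ on $\dO$. If $\eta\in\C^6$ and $\lambda\in\C$ satisfy $\divt(n_\eta U_\xi)=\lambda n_\eta$, then $\eta=0$.
\end{lemma}

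\begin{proof}
Suppose that $\eta\ne0$, so that $n_\eta\not\equiv0$ by \eqref{inj}. The flow of $U_\xi$ on $\dO$ at time $t$ pulls $n_\eta\,d\sigma$ back to $\exp(\lambda t)\,n_\eta\,d\sigma$. It therefore multiplies the measure $|n_\eta|\,d\sigma$ by $\exp(t\operatorname{Re}\lambda)$. The total mass is unchanged, so this measure is invariant. Since $U_\xi=\nabla f-r\times y$, we get
\[
0=\int_\dO(U_\xi\cdot\nabla f)\,|n_\eta|=\int_\dO|\nabla f|^2\,|n_\eta| .
\]
Thus $\nabla f$ vanishes on a nonempty open subset of $\dO$. By uniqueness in the Cauchy problem for harmonic functions, $f$ is constant in $\Omega$. This is impossible, because $\nabla f\to-l$ at infinity.
\end{proof}

A subspace $V\subset\R^6$ is called \emph{$E$-invariant} if $E(V)\subset V$. By polarization, $DE(x)x'\in V$ for all $x,x'\in V$ in that case. We write $\pi(P,\Pi)=P$ and $N=\ker\pi$.

\begin{proposition}\label{nondeg}
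Assume \eqref{H}.
\begin{enumerate}
\item[(i)] If $x\in N\setminus\{0\}$, then $\{\pi(Ax);\ A\in\As\}=\R^3$.
\item[(ii)] No $E$-invariant subspace of dimension $4$ or $5$ is invariant under every $A\in\As$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Otherwise Lemma \ref{ann} applies to $\xi=\Js^{-1}x$ and some $\eta=(e,0)\ne0$. Every $[\eta,\theta]$ has zero angular part and $\pi(x)=0$, so $\zeta=0$. Hence $e\cdot\nabla\phi_\xi=0$, and $\phi_\xi$ vanishes on each line parallel to $e$ that misses $\Ss$. By analyticity $\phi_\xi=0$. Then $\xi=0$ by \eqref{inj}, a contradiction.

(ii) Let $V$ be such a subspace. Since $\dim V\ge4$, the space $\Js^{-1}V$ contains some $\xi=(l,0)\neq0$. Lemma \ref{ann} applies to every $\eta\in V^\perp$. It gives $\divt(n_\eta U_\xi)=n_{\Lambda\eta}$, where $\Lambda\eta=[\eta,\xi]-\zeta$ is linear in $\eta$. For $\theta\in\Js^{-1}V$, \eqref{zeta} yields
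\[
\Js\theta\cdot\Lambda\eta=\Js\theta\cdot[\eta,\xi]+\Js\xi\cdot[\eta,\theta]=\eta\cdot DE(\Js\xi)\Js\theta=0 .
\]
So $\Lambda$ maps $V^\perp\ne\{0\}$ into itself. A complex eigenvector of $\Lambda$ contradicts Lemma \ref{transp}.
\end{proof}

\section{Control properties of the vehicle}

\subsection{Piecewise constant inputs}
A \emph{word} $\omega$ is an input taking successive constant values $w_1,\dots,w_k$ during times $t_1,\dots,t_k>0$. It is \emph{regular} at an initial state if the derivative of the final state with respect to $(t_1,\dots,t_k)$ is onto. We use this notion both for \eqref{red} and for the full system \eqref{red}--\eqref{pos}. A regular word remains regular when another word is appended to it.

Let $\Rs=\Rs(A,q)$ be the set of points reached from $0$ by words in \eqref{red}. By \eqref{scal}, used with $\lambda>0$ and with $\lambda=-1$,
\begin{equation}\label{rev}
\Rs\text{ is a cone, and }-x\in\Rs\text{ if and only if some word drives $x$ to $0$.}
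\end{equation}

\begin{definition}
A vector $x\in\R^6$ is \emph{generating} for $A$ if no proper subspace containing $x$ is invariant under both $E$ and $A$. It is \emph{flipping} if for every neighborhood $U$ of $x$ there is $t>0$ such that $\exp(tE)(U)$ meets $-U$.
\end{definition}

The smallest invariant subspace containing $x$ is spanned by the vectors obtained from $x$ by iterating the operations $x'\mapsto Ax'$ and $(x',x'')\mapsto DE(x')x''$. These vectors are polynomial in $x$, so the generating vectors form an open set.

\begin{lemma}\label{kren}
Let $q$ be generating for $A$. For each of the systems \eqref{red} and \eqref{red}--\eqref{pos}, and at each state, there are regular words with values in $\{-1,0,1\}$ and arbitrarily small duration. Moreover, the interior of $\overline{\Rs}$ is contained in $\Rs$.
\end{lemma}

\begin{proof}
The vector fields of the full system for $w=-1,0,1$ have the same span as
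\[
F_0=(g\cdot\Js^{-1}\mu,\,E(\mu)),\qquad F_1=(-g\cdot\Js^{-1}\kappa,\,A\mu),\qquad \hat q,
\]
where $\hat x$ denotes the constant field $(0,x)$. We have $[\hat x,F_1]=\widehat{Ax}$ and $[\hat x,[\hat x,F_0]]=2\widehat{E(x)}$. Since $q$ is generating, the Lie algebra contains every $\hat x$. It also contains $[\hat x,F_0]=(g\cdot\Js^{-1}x,DE(\mu)x)$, so it has full rank everywhere. By projection the same is true for \eqref{red}.

The first claim is now Krener's theorem: for a family of vector fields whose Lie algebra has full rank, there are at every point compositions of flows, with arbitrarily small positive times, which are submersive in those times (\cite{Krener}; see also the proof of \cite[Theorem 8.1]{AS}). Applied to the opposite fields, this theorem gives, arbitrarily near any $x$, a nonempty open set of points that can be driven to $x$. If $x$ is interior to $\overline\Rs$, such a set meets $\Rs$, and so $x\in\Rs$.
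\end{proof}

\subsection{Reversal of the impulse in free flight}

\begin{proposition}\label{flip}
Assume \eqref{H}. There are $A\in\As$ and a flipping vector $x_*$ which is generating for $A$.
\end{proposition}

\begin{proof}
Write $(l,r)=\Js^{-1}(P,\Pi)$ as
\[
l=cP+b^*\Pi,\qquad r=bP+a\Pi,
\]
where $a$ and $c$ are symmetric and positive definite, and $b^*$ is the transpose of $b$. We call a matrix \emph{scalar} if it is a multiple of the identity.

The definitions of $E$ and $\As$ involve only the rigid fields, their brackets, their potentials and the energy. Moving the origin to $y_0$ thus conjugates them by $(P,\Pi)\mapsto(P,\Pi-y_0\times P)$. This affects neither the statement nor the results of Section 2. It leaves $a$ unchanged and replaces $b$ by $b+aS(y_0)$. When $a$ is scalar, we may therefore assume that $b$ is symmetric.

The case where $a,b,c$ are all scalar is treated in the Appendix. Here let $\mathsf k$ be the first non-scalar matrix in the list $a,b,c$. It is symmetric, with eigenvalues $k_1\le k_2\le k_3$. Let $e$ be a unit eigenvector for $k_2$, and put $x_*=(0,e)$. In all cases $ae=a_*e$ for some $a_*>0$.

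\smallskip\noindent
\textbf{Step 1: Euler's equation as a limit.}
We claim that if $\overline\Pi$ solves
\begin{equation}\label{euler}
\dot\Pi=\Pi\times\mathsf k\Pi
\end{equation}
and $s>0$, then some forward trajectories of $E$ start arbitrarily near $(0,\overline\Pi(0))$ and end arbitrarily near $(0,\overline\Pi(s))$.

If $\mathsf k=a$, then $(0,\overline\Pi)$ is itself a trajectory. If $a$ is scalar, start from $(\eps\Pi_0,\Pi_0)$, where $\Pi_0=\overline\Pi(0)$ and $\eps>0$. The three conservation laws give, uniformly in time,
\[
|P|=\eps|\Pi_0|,\qquad P\cdot\Pi=\eps|\Pi_0|^2,\qquad|\Pi|^2=|\Pi_0|^2+O(\eps).
\]
Hence $P=\eps\Pi+O(\eps^{3/2})$, and
\[
\dot\Pi=\Pi\times bP+P\times b\Pi+P\times cP=2\eps\,\Pi\times b\Pi+O(\eps^{3/2}).
\]
If $b$ is scalar, the two terms containing $b$ cancel, and $\dot\Pi=\eps^2\,\Pi\times c\Pi+O(\eps^{5/2})$. The claim follows from Gronwall's lemma in the time variable $2\eps t$ if $\mathsf k=b$, and $\eps^2t$ if $\mathsf k=c$.

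\smallskip\noindent
\textbf{Step 2: $x_*$ is flipping.}
If $k_1<k_2<k_3$, equation \eqref{euler} has the classical heteroclinic orbit from $e$ to $-e$. Otherwise $k_2$ is a double eigenvalue. Let $e'$ be an eigenvector for the simple one. For $\delta\neq0$, the solution starting from $e+\delta e'$ rotates about $e'$ at a constant nonzero speed, and so reaches $-e+\delta e'$. In both cases we conclude by Step 1.

\smallskip\noindent
\textbf{Step 3: A finite family of invariant subspaces.}
Let $\mathcal V$ be the set of proper $E$-invariant subspaces $V$ such that $x_*\in V$ and $\pi(V)=\R^3$. They have dimension $4$ or $5$. We claim that $\mathcal V$ is finite.

First, $V_0=V\cap N$ takes finitely many values. If $\dim V=4$, then $V_0=\R x_*$. If $\dim V=5$, then $V=(u,\rho)^\perp$ with $\rho\ne0$, and $V_0=\{0\}\times\rho^\perp$. The flow of $E$ preserves each side of $V$. By Step 1, $\rho\cdot\Pi$ cannot take both signs along a solution of \eqref{euler}. Hence $(\rho\times\Pi)\cdot\mathsf k\Pi=0$ on $\rho^\perp$. So $\Pi\cdot\mathsf k\Pi$ is constant on the unit circle of $\rho^\perp$, which contains $e$. The nonzero quadratic form $\Pi\cdot(\mathsf k-k_2)\Pi$ thus vanishes on $\rho^\perp$, and this leaves at most two planes.

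Next, $DE(x_*)$ preserves $N$, where it acts by $\Pi\mapsto e\times(a-a_*)\Pi$. The eigenvalues of this map are $0$ and $\pm\sqrt{(a_*-a_{\min})(a_{\max}-a_*)}$, where $a_{\min},a_{\max}$ are the extreme eigenvalues of $a$. They are real. Moreover,
\begin{equation}\label{rot}
\pi(DE(x_*)x)=a_*\,\pi(x)\times e\qquad\forall x\in\R^6.
\end{equation}
So $\pm ia_*$ are simple eigenvalues of $DE(x_*)$. The associated real plane $D$ is mapped by $\pi$ onto $e^\perp$. Every $V\in\mathcal V$ contains $D$, because by \eqref{rot} the restriction of $DE(x_*)$ to $V$ has the eigenvalues $\pm ia_*$.

Now fix $V_0$. The space $Z=\{(se,\Pi);\ s\in\R,\ (0,\Pi)\perp V_0\}$ is a complement of $D\oplus V_0$. Let $\pi_Z$ be the corresponding projection. Each $V\in\mathcal V$ with $V\cap N=V_0$ has the form $D\oplus V_0\oplus\R z_V$, where $z_V=(e,\Pi_V)\in Z$. In particular $\Pi_V\perp e$. For $x\in D$ we have $DE(x)z_V\in V$, so
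\[
\pi_ZDE(x)z_V=\lambda_V(x)\,z_V
\]
for some number $\lambda_V(x)$. Applying the linear form $e\cdot\pi$, which vanishes on $D\oplus V_0$, we find
\[
\lambda_V(x)=e\cdot\big(\pi(x)\times(be+a\Pi_V)\big).
\]
The form $\lambda_V$ determines $a\Pi_V\in e^\perp$, and hence $V$. So the $z_V$ are common eigenvectors of the operators $\pi_ZDE(x)|_Z$, $x\in D$, with distinct eigenvalue forms. They are linearly independent, so there are at most three of them. The claim is proved.

\smallskip\noindent
\textbf{Step 4: Choice of $A$.}
By Proposition \ref{nondeg}, each of the conditions
\[
\pi(Ax_*)\in\R e,\qquad\pi(Ax_*)\in e^\perp,\qquad AV\subset V\quad(V\in\mathcal V)
\]
defines a proper subspace of $\As$. Choose $A$ outside these finitely many subspaces. Let $V\ni x_*$ be invariant under $E$ and $A$. By \eqref{rot}, $\pi(V)$ is invariant under $P\mapsto P\times e$. It contains a vector which is neither parallel nor orthogonal to $e$, so $\pi(V)=\R^3$. Since $V\notin\mathcal V$, we conclude that $V=\R^6$.
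\end{proof}

\subsection{Return to rest}
A short strong pulse produces an impulse close to $q$. The choice $q=x_*$ only puts $x_*$ in $\overline\Rs$, possibly on its boundary, and the reversal is only approximate. We therefore choose $q$ by a fixed point argument, so that $x_*$ becomes an interior point. This requires a word which is regular for all nearby $q$ at once, in the spirit of Sontag's universal nonsingular controls \cite{Sontag}.

\begin{proposition}\label{loop}
If $x_*$ is flipping and generating for $A$, there is $q\in\R^6$ such that $\Rs(A,q)=\R^6$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A word which is regular for all nearby thrusts.}
Let $K\subset\R^6$ be a closed ball of center $x_*$ and radius $\delta>0$ consisting of generating vectors. Let $\widetilde K\subset\C^6$ be the open ball of center $x_*$ and radius $2\delta$. Consider words $\omega$ with values in $\{-1,0,1\}$ and duration less than $\eps$. Let $\Psi_\omega(q)$ be the final state of \eqref{red} when both the thrust and the initial state equal $q$. If $\eps$ is small, then for all these words $\Psi_\omega$ and its derivatives with respect to the durations are holomorphic on $\widetilde K$, and
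\begin{equation}\label{near}
|\Psi_\omega(q)-q|\le\delta\qquad\forall q\in\widetilde K .
\end{equation}

Let $Z_\omega\subset\widetilde K$ be the analytic set where these derivatives fail to span $\C^6$. If $\omega'$ extends $\omega$, then $Z_{\omega'}\subset Z_\omega$. If $q\in Z_\omega\cap K$, Lemma \ref{kren} applied at $\Psi_\omega(q)$ provides an extension $\omega'$, still of duration less than $\eps$, with $q\notin Z_{\omega'}$. A decreasing sequence of analytic subsets of a complex manifold is stationary on each compact set \cite[Chapter 5, \S6]{GrR}. After finitely many extensions we therefore reach a word $\omega$ with $Z_\omega\cap K=\emptyset$.

\smallskip\noindent
\textbf{Step 2: Choice of $q$.}
By \eqref{near}, the map $q\mapsto x_*+q-\Psi_\omega(q)$ sends $K$ into itself. Brouwer's theorem gives $q\in K$ with $\Psi_\omega(q)=x_*$. Fix this $q$. Since $\exp(w^{-2}X_w)(0)\to q$ as $w\to\infty$, we have $q\in\overline\Rs$. Words map $\overline\Rs$ into itself, and $\omega$ is regular at $q$. Varying its durations shows that $x_*$ is interior to $\overline\Rs$. By Lemma \ref{kren}, $\Rs$ contains an open neighborhood $U$ of $x_*$.

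\smallskip\noindent
\textbf{Step 3: Closing the loop.}
Choose $t>0$ and $x\in\exp(tE)(U)$ with $-x\in U$. By \eqref{rev}, some word drives $x$ to $0$. This word acts as a diffeomorphism, so it maps the open set $\exp(tE)(U)\subset\Rs$ onto a neighborhood of $0$ contained in $\Rs$. Since $\Rs$ is a cone, $\Rs=\R^6$.
\end{proof}

\subsection{Control of the position and of the velocity}
When $w=0$ we have $\mu=\Js\xi$. For inputs vanishing at both ends, we may thus describe the initial and final states of the vehicle by $z=(g,\mu)$.

\begin{definition}\label{steer}
A profile is \emph{steering} if the following holds. For every $T>0$, every pair of states has a neighborhood $\mathcal O$ in $(G\times\R^6)^2$ and a function $w\in C^\infty(\mathcal O\times[0,T])$ such that, for all $(z_0,z_1)\in\mathcal O$, the input $w(z_0,z_1,\cdot)$ belongs to $C_0^\infty(0,T)$ and drives the vehicle from $z_0$ at time $0$ to $z_1$ at time $T$.
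\end{definition}

\begin{proposition}\label{lift}
The condition $\Rs(A,q)=\R^6$ is open in $(A,q)$. If $(A(\chi),q(\chi))$ satisfies it, then $\chi$ is steering.
\end{proposition}

\begin{proof}
Assume that $\Rs=\R^6$. By \eqref{rev}, every impulse can be driven to $0$. A subspace which contains $q$ and is invariant under $E$ and $A$ contains $\Rs$, so $q$ is generating. Take a word regular at $0$ for \eqref{red}, and append a word leading back to $0$. This gives a regular word from $0$ to $0$. By the implicit function theorem, such a word also exists for all nearby $(A,q)$. For these, the cone $\Rs$ is a neighborhood of $0$ and so equals $\R^6$. This proves openness.

\smallskip\noindent
\textbf{Step 1: Controllability in free time.}
The argument is of the type used in \cite{BJKS}. Let $\Sigma$ be the set of $g\in G$ such that a word drives $(1,0)$ to $(g,0)$. By left invariance, $\Sigma$ is a semigroup. By Lemma \ref{kren}, an open set of states is reachable from $(1,0)$. Driving the impulse of one of them to $0$, we get a reachable open set which meets $G\times\{0\}$. So $\Sigma$ has nonempty interior.

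This interior contains an element whose rotation part has finite order. Taking a power, we see that it contains a translation $\tau_h$. It follows that $\Sigma$ projects onto $SO(3)$, and that for some $\delta>0$ it contains $\tau_u$ for all $u\in B(jh,j\delta)$ and all integers $j\ge1$. Pick $g\in\Sigma$ whose rotation part $Q$ is a half-turn with $Qh=-h$. Then $g^2$ is a translation $\tau_d$, and
\[
g\,\tau_u\,g\,\tau_{u'}=\tau_{d+Qu+u'} .
\]
As $u,u'$ range over $B(jh,j\delta)$, the vectors $d+Qu+u'$ fill $B(d,2j\delta)$. So $\Sigma$ contains all translations, and $\Sigma=G$.

Every state can be driven to a state of rest. By left invariance, every state can be reached from a state of rest. Hence any two states are joined by a word, which we can take regular by starting with a regular word.

\smallskip\noindent
\textbf{Step 2: Smooth inputs and prescribed time.}
Fix $T>0$ and two states $\bar z_0,\bar z_1$. Put $D_\eps(g,\mu)=(g,\eps\mu)$, and let $F_0$ be the uncontrolled vector field, as in Lemma \ref{kren}. Take a regular word, with values $w_1,\dots,w_k$ and durations $\bar{\mathbf t}=(\bar t_1,\dots,\bar t_k)$, from $D_0\exp(TF_0)\bar z_0$ to $D_0\bar z_1$.

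Let $\vartheta\in C^\infty(\R;[0,1])$ equal $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Set $w_0=w_{k+1}=0$ and, for $\delta>0$,
\[
w_{\mathbf t}(s)=\sum_{j=0}^k(w_{j+1}-w_j)\,\vartheta\Big(\frac{s-t_1-\dots-t_j-j\delta}{\delta}\Big),\qquad \ell(\mathbf t)=\sum_{j=1}^kt_j+(k+1)\delta .
\]
Then $w_{\mathbf t}\in C_0^\infty(0,\ell(\mathbf t))$. Let $\Phi(\mathbf t,z)$ be the state reached from $z$ at time $\ell(\mathbf t)$ with this input. The map $\Phi$ is obtained from the endpoint map of the word by inserting $k+1$ transition maps. These do not depend on $\mathbf t$, and they tend to the identity in $C^1_{loc}$ as $\delta\to0$. Fix $\delta$ small. After a slight change of $\bar{\mathbf t}$, the equation
\[
\Phi\Big(\mathbf t,\ D_\eps\exp\big((T-\eps\ell(\mathbf t))F_0\big)z_0\Big)=D_\eps z_1
\]
holds at $(\mathbf t,\eps,z_0,z_1)=(\bar{\mathbf t},0,\bar z_0,\bar z_1)$, and the derivative of its left side in $\mathbf t$ is onto there. The implicit function theorem gives a smooth solution $\mathbf t(\eps,z_0,z_1)$. Fix a small $\eps>0$. By \eqref{scal}, the input
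\[
s\longmapsto\eps^{-1}w_{\mathbf t}\big(\ell(\mathbf t)+(s-T)/\eps\big)
\]
drives $z_0$ to $z_1$ in time $T$. It is supported in $(T-\eps\ell(\mathbf t),T)$ and is smooth in $(z_0,z_1,s)$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Assume \eqref{H}, and let $m_0$ and $J_0$ be arbitrary. There is a finite set $Y\subset\dO$ such that every neighborhood of $Y$ in $\dO$ contains the support of a profile $\chi$ with the following properties.
\begin{enumerate}
\item[(i)] For every $T>0$ and any two states in $\R^3\times SO(3)\times\R^3\times\R^3$, some scalar input $w\in C_0^\infty(0,T)$ drives the system \eqref{m1}--\eqref{m4}, with $m=1$ and $\chi_1=\chi$, from the first state at $t=0$ to the second at $t=T$.
\item[(ii)] Near any pair of states, $w$ can be chosen as a smooth function of the pair, in the sense of Definition \ref{steer}.
\item[(iii)] Every profile close enough to $\chi$ in $L^2(\dO)$ also satisfies {\rm(i)} and {\rm(ii)}.
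\end{enumerate}
\end{theorem}

\begin{proof}
The set of $(A,q)\in\As\times\R^6$ with $\Rs(A,q)=\R^6$ is nonempty by Propositions \ref{flip} and \ref{loop}, and open by Proposition \ref{lift}. Let $Y$ be given by Proposition \ref{free}. By that proposition, the set contains the coefficients of some profile $\chi$ supported in the given neighborhood of $Y$, and those of all profiles close to $\chi$ in $L^2$. These profiles are steering by Proposition \ref{lift}.
\end{proof}

\begin{remark}
The inputs in Theorem \ref{main} need not be small, even for nearby states, unlike those constructed in \cite{LR1}. With one input vanishing at both ends, this cannot be avoided. A steering profile has $q\ne0$. Let $T=1$, $\mu(0)=0$, $\|w\|_\infty\le1$ and $I=\int_0^1w^2>0$. The energy estimate gives $|\mu|\le CI$, and then \eqref{red} gives $|\mu(1)-Iq|\le C\|w\|_\infty I$. By \eqref{scal}, every nontrivial motion from rest to rest in time $T$ therefore requires $\|w\|_\infty\ge c_0/T$, for some $c_0>0$ depending on the profile. For two given positions, rescaling one input attains the order $1/T$.
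\end{remark}

\subsection{Prescribed profiles}
Let now $m\ge1$ and $\chi_1,\dots,\chi_m$ be given. By \cite{LR1}, the velocity obeys $\Js\dot\xi=C\dot w+F(\xi,w)$, where $C$ is a constant matrix and $F$ is homogeneous quadratic. So left invariance and the scaling \eqref{scal} still hold. The conclusion of the main theorem of \cite{LR1} implies the following property.
\begin{itemize}
\item[(L)] There are $T_0,\delta,M>0$ and an open neighborhood $\mathcal U$ of $1$ in $G$ such that, for $g\in\mathcal U$ and $|\xi_0|,|\xi_1|<\delta$, some $w\in H^1(0,T_0;\R^m)$ with $w(0)=0$ and $\|w\|_\infty\le M$ drives $(1,\xi_0)$ to $(g,\xi_1)$.
\end{itemize}
Scaling, as in \cite{LR2}, and a chain of small displacements, as in \cite{GKS1}, make it global. The only point requiring care is that $w(T_0)$ need not vanish.

\begin{proposition}\label{given}
If {\rm(L)} holds, then for every $T>0$ any state can be driven to any other in time $T$ by some $w\in H^1(0,T;\R^m)$ with $w(0)=0$.
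\end{proposition}

\begin{proof}
Let $g^0$ be the position reached at time $T$ without control. Choose $g^1,\dots,g^k$, with $k\ge1$, such that $g^k$ is the target position and $(g^{j-1})^{-1}g^j\in\mathcal U$ for all $j$.

Suppose that a maneuver ends at $(g^j,0)$, $j<k$, with $|w|\le M$, and that $w$ is then brought linearly to $0$ in a short time $\theta$. The velocity stays bounded independently of $\theta$, and the position moves by $O(\theta)$. Fix $\theta\in(0,1)$ so small that the resulting state $(g,\xi)$ always satisfies $g^{-1}g^{j+1}\in\mathcal U$ and $\theta|\xi|<\delta$. Then (L), rescaled with $\lambda=1/\theta$, applies from this state.

Now perform $k$ maneuvers, the $j$-th being rescaled with $\lambda=\eps^{-1}\theta^{1-j}$. For $j<k$ it aims at $(g^j,0)$ and is followed by the switch-off above, at the same scale. The last one aims at the target state. The total duration is $C_0\eps$, with $C_0$ independent of $\eps$. Take $w=0$ until time $T-C_0\eps$ and start the maneuvers then. For $\eps$ small, the conditions in (L) also hold at the beginning and at the end.
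\end{proof}

\section{Examples}

\subsection{Solids of revolution}
Suppose that $\Ss$ and its density are invariant under the rotations about the axis $\R e_1$. Then $(y\times\nu)\cdot e_1=0$ and $(r\times J_0r)\cdot e_1=0$. As noted in \cite[Section 4.1]{LR1}, \eqref{m3} shows that $r\cdot e_1$ is constant, whatever the controls. Together with Theorem \ref{main}, this gives a complete answer for homogeneous vehicles.

\begin{corollary}
For a vehicle of constant density, the following are equivalent:
\begin{enumerate}
\item[(i)] it is not a solid of revolution;
\item[(ii)] it is locally controllable near rest with some finite family of profiles;
\item[(iii)] it is globally controllable in every time with a single profile.
\end{enumerate}
\end{corollary}

We make no claim about hulls of revolution carrying an asymmetric distribution of mass.

\subsection{Ellipsoidal vehicle}
An ellipsoid with three distinct semi-axes satisfies \eqref{H}, so one input suffices for every density. In \cite[Section 4.2]{LR1}, the results with four and three inputs exclude finitely many values of a density parameter, and it is left undecided whether the neutrally buoyant value is among them. Theorem \ref{main} has no exceptional value. On the other hand, the profiles of \cite{LR1} have a simple description and ours does not. We do not know whether the steering profiles are dense among all profiles.

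\section{Appendix}

\subsection{Spaces of singular matrices}
The following lemma is close to the classification of spaces of matrices of rank at most two (see \cite{EH}). We give a direct proof.

\begin{lemma}\label{sing}
Let $\mathcal C$ be a linear space of singular real $3\times3$ matrices. There is $e\in\R^3\setminus\{0\}$ such that $e\cdot Me=0$ for all $M\in\mathcal C$.
\end{lemma}

\begin{proof}
The sum of two matrices of rank one with different kernels and different ranges has rank two. So if all ranks are at most one, the nonzero elements of $\mathcal C$ share their kernel or their range, and the result is clear.

Otherwise the adjugate $\operatorname{adj}M$ is a matrix of rank one whose entries are quadratic forms on $\mathcal C$. By unique factorization, $\operatorname{adj}M=u(M)v(M)^*$, where $u,v:\mathcal C\to\R^3$ are nonzero homogeneous polynomial maps whose degrees add up to $2$. We have $Mu(M)=0$ and $M^*v(M)=0$ identically. If $u$ or $v$ takes its values in a fixed line, a vector $e$ spanning that line is suitable.

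In the remaining case, $u$ and $v$ are linear, of rank at least $2$. The trilinear form $\beta(M_1,M_2,M_3)=v(M_1)\cdot M_2u(M_3)$ vanishes when $M_1=M_2$ or $M_2=M_3$, so it is alternating. If $\beta=0$, take $e\neq0$ in the ranges of both $u$ and $v$. If $\beta\ne0$, it factors through $\mathcal C/(\ker u+\ker v)$, which must have dimension at least $3$. Then $u$ and $v$ are onto and have the same kernel, so $v=Ru$ with $R$ invertible. Let $e=u(M_0)$ be a real eigenvector of $R$, with eigenvalue $\lambda\ne0$. Then $\lambda\,e\cdot Me=\beta(M_0,M,M_0)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{flip} in the isotropic case}
Let $a,b,c$ be scalars, with $a,c>0$. Then
\[
E(P,\Pi)=(a\,P\times\Pi,\ 0).
\]
Every vector $(e,0)$ is flipping, since the trajectory starting from $(e,\Pi)$, with $\Pi\perp e$ small and nonzero, reaches $(-e,\Pi)$. It remains to find $A\in\As$ and $e$ such that $(e,0)$ is generating. Write
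\[
A(P,\Pi)=(A_{11}P+A_{12}\Pi,\ A_{21}P+A_{22}\Pi).
\]

We first show that $A_{21}$ is invertible for some $A\in\As$. If not, Lemma \ref{sing} gives $e\neq0$ with $e\cdot A_{21}e=0$ for all $A\in\As$. Lemma \ref{ann} then applies to $\eta=(0,e)$ and $\xi=\Js^{-1}(e,0)=(ce,be)$. Here $[\eta,\xi]=0$. Also $(e,0)\cdot[\eta,\theta]=0$ for all $\theta$, so $\zeta=0$. Thus
\[
(e\times y)\cdot\nabla\phi_\xi=0,\qquad\divt(n_\eta U_\xi)=0 .
\]
The first identity shows that $f=\phi_\xi-c\,e\cdot y$ satisfies $(be\times y)\cdot\nabla f=0$. The second then contradicts Lemma \ref{transp}.

By Proposition \ref{nondeg}(i), $A_{12}$ is not scalar for some $A\in\As$. Each of these two properties holds outside a proper algebraic subset of $\As$, so we can fix $A$ having both. An invertible $3\times3$ matrix is not skew. We can therefore choose $e$ such that
\[
e\cdot A_{21}e\ne0,\qquad A_{12}e\notin\R e .
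\]

Let $V\ni(e,0)$ be invariant under $E$ and $A$. Put $V_1=\{P;\ (P,0)\in V\}$, and let $V_2$ be the projection of $V$ on the second factor. Since $DE(P,0)(P',\Pi)=(aP\times\Pi,0)$, we have $P\times\Pi\in V_1$ whenever $P\in V_1$ and $\Pi\in V_2$. Note that $e\in V_1$ and $A_{21}e\in V_2$.

Suppose that $V_1\ne\R^3$. This subspace is invariant under the cross product with $A_{21}e$ and is not orthogonal to that vector. Hence $V_1=\R A_{21}e=\R e$, and then $V_2=\R e$. For $(P,e)\in V$, the relation $E(P,e)\in V$ gives $P\times e\in\R e$, so $P\in\R e$. Thus $V$ is spanned by $(e,0)$ and $(0,e)$. This contradicts $A_{12}e\notin\R e$.

Hence $V_1=\R^3$, and $V_2\supset A_{21}\R^3=\R^3$. So $V=\R^6$, and $x_*=(e,0)$ is generating for $A$.\qed

\end{document}
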